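\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\def\RR{{\mathbb{R}}}
\def\Torus{{\mathbb{T}}}
\def\CA{{\mathcal{A}}}
\def\CC{{\mathcal{C}}}
\def\CF{{\mathcal{F}}}
\def\CN{{\mathcal{N}}}
\def\CR{{\mathcal{R}}}
\def\CT{{\mathcal{T}}}
\def\diag{\operatorname{diag}}
\def\Lip{\operatorname{Lip}}
\def\ddt{{\tfrac{d}{dt}}}
\def\Wa{Wa\.{z}ewski}

\newtheorem{hypo}{Hypothesis}
\newtheorem*{hypostar}{Hypothesis 4$^*$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{classes}{Definition (Smoothness Classes)}

\begin{document}

\title[Invariant Manifolds without a Rate Margin]{Invariant Manifolds for ODEs without a Rate Margin and Their Optimal Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
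For a system of ODEs on a convex domain, Yang showed that two pointwise inequalities on the Jacobian, each holding with a positive margin, make a positively invariant set the graph of a $C^r$ function. We allow both margins to vanish, and we replace the inequalities by weaker, semidefinite conditions on quadratic forms. For $r=1$ the graph may then fail to be normally hyperbolic. We prove that it is nevertheless $C^1$, and that for smooth systems its derivative has modulus of continuity $1/\log(1/\delta)$. For every real $r>1$ we prove that it lies in the H\"older--Zygmund class of order exactly $r$. Examples show that both conclusions are optimal. The results are applied to weakly hyperbolic tori, to the spectral gap condition, and to dissipative twist maps.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Phi(t,x)$ be the flow of an ordinary differential equation
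\begin{equation} \label{Fx}
\dot x = F(x) \,.
\end{equation}
The smoothness of its invariant manifolds is usually derived from the following principle of Fenichel \cite{Fe71} and of Hirsch, Pugh, and Shub \cite{HPS77}: {\it if\/ $F$ is\/ $C^r$ and the normal rates of the linearized flow along a compact invariant\/ $C^1$ manifold are strictly larger than\/ $r$ times the tangential rates, then the manifold is\/ $C^r$ and survives small perturbations.} Noncompact manifolds and fractional $r$ are treated in \cite{El13}.

Since the flow is seldom known, one wants hypotheses that can be read off the vector field. Yang \cite{Ya09} gave such hypotheses in the form of two inequalities between the blocks of $DF$, which must hold with margins $c_1>0$ and $c_r>0$. Capi\'nski and Zgliczy\'nski \cite{CZ15,CZ17} developed related rate conditions for computer-assisted proofs. In the theory of inertial manifolds, the sharp spectral gap condition is due to Miklav\v{c}i\v{c} \cite{Mi91} and Romanov \cite{Ro94}, and Kostianko and Zelik \cite{KZ15} obtained $C^{1+\varepsilon}$ manifolds from a single strict inequality for a quadratic form, the strong cone condition. Very general frameworks of these kinds can be found in \cite{An20,Ch19}. In each case smoothness is deduced from a strict gap between rates. This is natural, since by a theorem of Ma\~n\'e \cite{Ma78} persistent manifolds are normally hyperbolic. It leaves open what happens when the gap closes.

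The closest earlier results on that question concern dissipative twist maps of standard type. Huang, Li, and Wang \cite{HLW26} discovered that the invariant circle is still $C^1$ when the perturbation has exactly the critical size, and Kong, Massetti, and Wang \cite{KMW26} extended this to all dimensions. For $r>1$ the theorems of \cite{KMW26} require strict inequalities, and the authors point out that their $C^r$ conclusion does not extend to equality.

In this paper we treat the borderline case for general systems of ODEs, with state-dependent bounds and for every real $r\ge1$, and we determine the best smoothness that can be guaranteed there. Our theorems contain Theorems 1.1 and 1.3 of \cite{Ya09}.

\subsection{Main Results} \label{main}

Write $x=(a,z)\in X:=\RR^n\times\RR^m$ and $F=(f,g)$, so that (\ref{Fx}) reads
\begin{equation} \label{sys}
\dot a = f(a,z) \,, \qquad \dot z = g(a,z) \,.
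\end{equation}
All norms are Euclidean norms or the operator norms they induce. For a symmetric matrix $G$ we write $G[v]:=\langle Gv,v\rangle$. Put
\[
J:=\diag(I_n,-I_m) \,, \qquad \CC^{\pm}:=\{v\in X : \pm J[v]\ge0\} \,, \qquad \Pi_\bot(a,z):=z \,.
\]
A set is {\it positively invariant}\/ if every solution starting in it exists and remains in it for all $t\ge0$.

\begin{classes}
Let $s=k+\gamma>0$, with $k$ an integer and $0\le\gamma<1$. A map on an open convex set is of class $C^s_b$ if it is $C^k$, its derivatives of orders $1,\dots,k$ are bounded, and, when $\gamma>0$, its $k$-th derivative is uniformly $\gamma$-H\"older. For noninteger $r>1$ we set $\Lambda^r:=C^r_b$. For an integer $r\ge2$, the Zygmund class $\Lambda^r$ consists of those $h\in C_b^{r-1}$ for which
\[
\|D^{r-1}h(z+\zeta)+D^{r-1}h(z-\zeta)-2D^{r-1}h(z)\|\le C\|\zeta\|
\]
whenever $z\pm\zeta$ belong to the domain.
\end{classes}

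Hypotheses \ref{H1} and \ref{H3} below are those of \cite{Ya09}. Appendix \ref{appendix} recalls how they are verified.

\begin{hypo} \label{H1}
The set $U\subseteq X$ is open and convex, and there is a $d>0$ such that $\|a'-a\|\le d$ whenever $x,x'\in U$ and $x'-x\in\CC^+$.
\end{hypo}

\begin{hypo} \label{H2}
$F$ is $C^1$ on $U$, and there is a continuous $\lambda:U\to\RR$ with $\inf\lambda>0$ such that $M(x):=DF(x)-\lambda(x)I$ satisfies
\begin{equation} \label{cone}
\langle Jv,M(x)v\rangle\ge0 \quad\text{for all $x\in U$ and $v\in X$.}
\end{equation}
\end{hypo}

\begin{hypo} \label{H3}
The set $\Gamma\subset U$ is positively invariant, and it projects onto all of $K:=\Pi_\bot(U)$.
\end{hypo}

These three hypotheses produce a Lipschitz graph, which may have corners. The next one excludes corners without creating a gap.

\begin{hypo} \label{H4}
At least one of the following holds.
\begin{enumerate}
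\item[(a)] There is a symmetric matrix $G_-$, nonnegative on $\CC^-$, such that
\[
2\langle G_-v,M(x)v\rangle\le J[v] \quad\text{for all $x\in\Gamma$ and $v\in\CC^-$.}
\]
\item[(b)] There is a symmetric matrix $G_+$, nonnegative on $\CC^+$, such that
\[
2\langle G_+w,M(x)^Tw\rangle\ge J[w] \quad\text{for all $x\in\Gamma$ and $w\in\CC^+$.}
\]
\end{enumerate}
\end{hypo}

\begin{thm} \label{thm1}
Under Hypotheses \ref{H1}--\ref{H4}, $\Gamma$ is the largest positively invariant subset of $U$, and it is the graph of a $C^1$ function $h:K\to\RR^n$ with $\|Dh\|\le1$. If both {\rm(a)} and {\rm(b)} hold and $F\in C_b^s(U)$ for some $s>1$, then there is a constant $C$ such that
\begin{equation} \label{logmod}
\|Dh(z')-Dh(z)\|\le\frac{C}{\log(1/\|z'-z\|)} \quad\text{whenever } 0<\|z'-z\|\le\tfrac12 \,.
\end{equation}
\end{thm}

We turn to higher smoothness. Suppose that the graph of a $C^1$ function $h:K\to\RR^n$ is positively invariant, and let $\phi_t$ be the flow of $\dot z=g(h(z),z)$. With the derivatives of $f$ and $g$ evaluated at $(h(z),z)$, set
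\[
\CT(z):=D_zg+D_ag\,Dh(z) \,, \qquad \CN(z):=D_af-Dh(z)\,D_ag \,.
\]
Let $L(t,z)$ and $N(t,z)$ solve $\dot L=\CT(\phi_tz)L$ and $\dot N=\CN(\phi_tz)N$ with the identity as initial value. They are the tangential and the normal parts of the linearized flow.

\begin{hypo} \label{H5}
The sets $U\subseteq X$ and $K\subseteq\RR^m$ are open and convex. The function $h:K\to\RR^n$ has a bounded, uniformly continuous derivative, and its graph is a positively invariant subset of $U$. There are $r>1$, $\nu_0>0$, and $C_0\ge1$ such that for all $z\in K$ and $t\ge0$,
\begin{equation} \label{bunch}
\|N(t,z)^{-1}\|\le C_0e^{-\nu_0t} \,, \qquad \|N(t,z)^{-1}\|\,\|L(t,z)\|^r\le C_0 \,.
\end{equation}
\end{hypo}

The classical theory asks that the second expression in (\ref{bunch}) decay exponentially. Here it only has to be bounded.

\begin{thm} \label{thm2}
Assume Hypothesis \ref{H5}, and let $F\in C^s_b(U)$. If $s>r$, then $h\in\Lambda^r$. If $1<s<r$, then $h\in C_b^s$.
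\end{thm}

A pointwise criterion results when Hypothesis \ref{H4} is exchanged for the following one.

\begin{hypostar}
There are a real number $r>1$, symmetric matrices $G_\pm$ that are positive on $\CC^\pm\setminus\{0\}$, and a continuous $\tau:\Gamma\to\RR$ with $\inf\tau>0$ such that for all $x\in\Gamma$,
\begin{align*}
\langle G_-v,DF(x)v\rangle&\le\tau(x)\,G_-[v] &&\text{for } v\in\CC^- \,,\\
\langle G_+w,DF(x)^Tw\rangle&\ge r\tau(x)\,G_+[w] &&\text{for } w\in\CC^+ \,.
\end{align*}
\end{hypostar}

\begin{thm} \label{thm3}
Under Hypotheses \ref{H1}--\ref{H3} and 4$^*$, $\Gamma$ is the largest positively invariant subset of $U$, and it is the graph of a $C^1$ function $h:K\to\RR^n$ with $\|Dh\|\le1$. If $F\in C^s_b(U)$, then $h\in\Lambda^r$ when $s>r$, and $h\in C^s_b$ when $1<s<r$.
\end{thm}

In terms of the quantities used in \cite{Ya09}, the theorems take the following form.

\begin{cor} \label{cor}
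Assume Hypotheses \ref{H1} and \ref{H3}, let $F$ be $C^1$ on $U$, and let $r\ge1$ be real. Suppose that continuous functions $\alpha,\ell:U\to\RR$ satisfy, throughout $U$,
\begin{subequations} \label{Y}
\begin{align}
&\langle a',D_af\,a'\rangle\ge\alpha\|a'\|^2 \quad\text{and}\quad \langle z',D_zg\,z'\rangle\le\ell\|z'\|^2 \quad\text{for all } a',z' \,, \label{Ya}\\
&\alpha\ge\ell+\|D_zf\|+\|D_ag\| \,, \label{Yb}\\
&\alpha\ge r\ell+(r+1)\|D_ag\| \,, \label{Yc}\\
&\textstyle\inf_U(\alpha-|\ell|)>0 \,. \label{Yd}
\end{align}
\end{subequations}
Then Hypothesis \ref{H2} holds, together with both parts of Hypothesis \ref{H4} if $r=1$ and with Hypothesis 4$^*$ if $r>1$. In particular, $\Gamma$ is the graph of a $C^1$ function $h$. If $F\in C^s_b(U)$ with $s>r$, then $h$ satisfies (\ref{logmod}) when $r=1$ and belongs to $\Lambda^r$ when $r>1$.
\end{cor}

The conclusions of the corollary cannot be strengthened, and for $r=1$ neither of its last two assumptions can be omitted.

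\begin{thm} \label{thm4}
Each of the following occurs for a system that satisfies Hypotheses \ref{H1}--\ref{H3}, with $\ell\ge0$ and with $F\in C^s_b(U)$ for every $s\ge1$.
\begin{enumerate}
\item All of (\ref{Y}) holds with $r=1$, and $|h'(z_j)-h'(0)|\ge c/\log(1/z_j)$ for some $c>0$ and some sequence $z_j\to0^+$.
\item All of (\ref{Y}) holds with any prescribed $r>1$, and as $z\to0^+$ we have $h(z)\sim cz^r$ if $r$ is not an integer and $h(z)\sim cz^r\log(1/z)$ if it is, with $c>0$. In the first case $h\notin C_b^{s}$ for any $s>r$, and in the second case $D^{r-1}h$ is not Lipschitz.
\item All of (\ref{Y}) except (\ref{Yd}) holds with $r=1$, and $h$ is not $C^1$.
\item All of (\ref{Y}) except (\ref{Yc}) holds, and $h$ is not $C^1$.
\end{enumerate}
\end{thm}

Let us explain how the earlier criteria fit in. Substituting $v=Jw$ gives
\begin{equation} \label{dual}
\langle Jw,M^Tw\rangle=\langle Jv,Mv\rangle \,.
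\end{equation}
The strong cone condition of \cite{KZ15} is the inequality $\langle Jv,Mv\rangle\ge\sigma\|v\|^2$ with $\sigma>0$. By (\ref{dual}) it implies both parts of Hypothesis \ref{H4}, with $G_\pm=\pm J/(2\sigma)$. Theorem 1.1 of \cite{Ya09} assumes $\ell\ge0$, (\ref{Ya}), and (\ref{Yb}) with $c_1>0$ added to the right-hand side. By (\ref{normcone}) below, this gives the strong cone condition with $\sigma=c_1/2$, so Theorem \ref{thm1} applies. The strict slope bounds of \cite{Ya09} follow too, because a nonzero secant or tangent vector with $J[v]=0$ would at once acquire $J[v]>0$. Theorem 1.3 of \cite{Ya09} assumes in addition that $F\in C^r_b$ for an integer $r\ge2$ and that (\ref{Yc}) holds with a margin $c_r>0$. Then $\ell$ and $D_ag$ are bounded, so (\ref{Yc}) holds for some $r'>r$. Theorem \ref{thm3}, with exponent $r'$ and $s=r$, returns $h\in C^r_b$.

We now describe the proofs and the origin of their ingredients. The Lipschitz graph comes from the standard cone argument, as in \cite{Ya09}. The usual proofs of differentiability compare exponential rates inside and outside a cone, and in our setting these rates may coincide. We consider instead the set of slopes whose images remain in $\CC^-$ up to time $T$. It is a matrix ball of the kind familiar from Weyl's limit point theory for differential operators \cite{We10,HS81}; see \cite{Wo01} for monotone indefinite forms in dynamics. Hypothesis \ref{H4} bounds its two radii by negative powers of $T$. The polynomial rate is the source of the logarithm in (\ref{logmod}).

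For Theorem \ref{thm2} we follow \cite{Ya09} in studying the equations that the derivatives of $h$ satisfy along trajectories. We integrate them up to the time at which two nearby trajectories may have separated to a fixed distance. Estimates of this type, and the appearance of the Zygmund class at a borderline exponent, go back to the work of Hurder and Katok \cite{HK90} and Hasselblatt \cite{Ha97} on Anosov splittings. We measure the separation by means of the normal cocycle, and this choice makes the bare bound (\ref{bunch}) sufficient. Smoothness of every order below $r$ is what the classical theory would give; the new assertion is the endpoint. To our knowledge, Theorem \ref{thm1}, the sharp modulus (\ref{logmod}), and the endpoint statements for invariant manifolds have not appeared before.

\subsection{Weak Hyperbolicity at the Threshold} \label{intro:WH}

Chicone and Liu \cite{CL00} observed that continuation arguments for invariant tori break down if smoothness is lost at a limiting parameter value. A test case from \cite[Subsection 1.2]{Ya09} is
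\begin{equation} \label{pend}
\dot w=-\epsilon w+\beta^2\sin\theta \,, \qquad \dot\theta=w \,,
\end{equation}
for which the $C^1$ invariant circle is said there to exist only when $0\le\beta<\epsilon/2$. At $\beta=\epsilon/2$ the sink has a double eigenvalue. Thus no criterion that implies normal hyperbolicity can apply, whatever the coordinates or the metric. Corollary \ref{cor} does apply, and it shows that the circle is still $C^1$ at this value. We shall see in Subsection \ref{sharp1} that it is not $C^{1+\gamma}$ for any $\gamma>0$.

More generally, let a contraction of order $\epsilon$ compete with a forcing of order $\epsilon^{1+\mu}$ and a shear of order $\epsilon^\nu$. The persistence theorem of \cite[Subsection 4.3]{Ya09} requires $\mu+\nu>1$. In Subsection \ref{ex1} we consider a model in arbitrary dimensions that includes the critical line $\mu+\nu=1$, and we obtain a $C^1$ torus up to and including the threshold.

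\subsection{Organization}

Section \ref{sec:C1} proves Theorem \ref{thm1}. Section \ref{sec:Cr} proves Theorems \ref{thm2} and \ref{thm3} and Corollary \ref{cor}. The examples for Theorem \ref{thm4} occupy Section \ref{sec:sharp}, and Section \ref{sec:app} contains three applications. Appendix \ref{appendix} supplies the case of the {\Wa} principle that we use.

\section{Proof of Theorem \ref{thm1}} \label{sec:C1}

Hypotheses \ref{H1}--\ref{H3} are assumed throughout this section. We treat Hypothesis 4$^*$ alongside Hypothesis \ref{H4}, since the same argument gives the $C^1$ part of Theorem \ref{thm3}.

\subsection{The Lipschitz Graph}

\begin{lem} \label{lem:Lip}
$\Gamma$ is the largest positively invariant subset of $U$, and it is the graph of a function $h:K\to\RR^n$ with $\Lip h\le1$.
\end{lem}

\begin{proof}
Let $\Gamma'$ be the union of all positively invariant subsets of $U$. Take two solutions $x(t)$ and $x'(t)$ in $\Gamma'$, and put $v=x'-x$. By convexity and (\ref{cone}),
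\[
\ddt J[v]=2\int_0^1\langle Jv,DF(x+\sigma v)v\rangle\,d\sigma\ge2J[v]\int_0^1\lambda(x+\sigma v)\,d\sigma \,.
\]
If $J[v(0)]>0$, then $J[v(t)]\to\infty$ because $\inf\lambda>0$. But Hypothesis \ref{H1} gives $J[v]\le d^2$. Hence $J[v(0)]\le0$, and $\Gamma'$ is the graph of a $1$-Lipschitz function on a subset of $K$. Since $\Gamma\subseteq\Gamma'$ projects onto $K$, the two sets are equal.
\end{proof}

\subsection{The Balls of Admissible Slopes}

Fix $x\in\Gamma$ and $T>0$. Let $Q(t,x):=D_x\Phi(t,x)$ and
\[
Y(t):=e^{-\int_0^t\lambda(\Phi(\sigma,x))\,d\sigma}\,Q(t,x) \,.
\]
Then $Y(t)$ and $Y(t)^{-T}$ are the fundamental matrices of $\dot v=Mv$ and $\dot w=-M^Tw$, where $M=M(\Phi(t,x))$. By (\ref{cone}) and (\ref{dual}),
\begin{equation} \label{mono}
\text{$J[v(t)]$ is nondecreasing and $J[w(t)]$ is nonincreasing}
\end{equation}
along their solutions. Write
\[
J_T:=Y(T)^TJ\,Y(T)=\begin{pmatrix}P&S\\S^T&S'\end{pmatrix} ,
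\]
where a superscript $T$ always denotes the transpose. From (\ref{mono}) we get $J_T\ge J$, and in particular $P\ge I$. With $H:=-P^{-1}S$ and $R:=S^TP^{-1}S-S'$, completing the square gives
\begin{equation} \label{square}
J_T[(p,\zeta)]=P[p-H\zeta]-R[\zeta] \,.
\end{equation}
The form $J_T$ has the signature of $J$, so $R$ is positive definite. Evaluating $J_T\ge J$ at $(H\zeta,\zeta)$ gives $R[\zeta]+\|H\zeta\|^2\le\|\zeta\|^2$. Thus
\begin{equation} \label{trivial}
\|P^{-1}\|\le1 \,, \qquad \|R\|\le1 \,, \qquad \|H\|\le1 \,.
\end{equation}
The matrix $H=H_T(x)$ depends continuously on $x\in\Gamma$. By (\ref{square}) it is the center of the ball of slopes whose graphs $Y(T)$ maps into $\CC^-$. The size of these balls is measured by
\[
\rho(T):=\sup_{x\in\Gamma}\big(\|P^{-1}\|\,\|R\|\big)^{1/2} \,.
\]

\begin{lem} \label{lem:radius}
We have $\rho(T)\le CT^{-1/2}$ under Hypothesis \ref{H4}, and $\rho(T)\le CT^{-1}$ if both of its parts hold. Under Hypothesis 4$^*$, $\rho(T)$ decays exponentially.
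\end{lem}

\begin{proof}
For unit vectors $\zeta\in\RR^m$ and $p\in\RR^n$, consider the solutions
\[
v(t):=Y(t)(H\zeta,\zeta) \,, \qquad w(t):=Y(t)^{-T}(p,-H^Tp) \,.
\]
Both initial values have squared norm at most $2$. By (\ref{square}), $J[v(T)]=-R[\zeta]$. Moreover $w(0)=J_T(P^{-1}p,0)$, so $w(T)=JY(T)(P^{-1}p,0)$ and $J[w(T)]=P^{-1}[p]$. Hence (\ref{mono}) gives
\[
J[v(t)]\le-R[\zeta]<0 \,, \qquad J[w(t)]\ge P^{-1}[p]>0 \qquad (0\le t\le T) \,.
\]
In particular $v(t)\in\CC^-$ and $w(t)\in\CC^+$ on $[0,T]$.

Under part (a) of Hypothesis \ref{H4} we have $\ddt G_-[v]\le J[v]\le-R[\zeta]$, and therefore
\[
0\le G_-[v(T)]\le2\|G_-\|-T\,R[\zeta] \,.
\]
So $\|R\|\le2\|G_-\|/T$. Under part (b) we have $\ddt G_+[w]\le-J[w]\le-P^{-1}[p]$, and in the same way $\|P^{-1}\|\le2\|G_+\|/T$. Together with (\ref{trivial}), this proves the first two claims.

Under Hypothesis 4$^*$,
\[
\ddt G_-[v]\le2(\tau-\lambda)G_-[v] \,, \qquad \ddt G_+[w]\le2(\lambda-r\tau)G_+[w] \,.
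\]
On $\CC^\pm$ the form $G_\pm$ is comparable to the squared norm. Consequently
\[
R[\zeta]\,P^{-1}[p]\le\|v(T)\|^2\|w(T)\|^2\le Ce^{-2(r-1)T\inf\tau} \,. \qedhere
\]
\end{proof}

\subsection{The $C^1$ Smoothness of $h$ and the Modulus of $Dh$}

\begin{lem} \label{lem:C1}
If $\rho(T)\to0$, then $h$ is $C^1$, and $\|Dh(z)-H_T(h(z),z)\|\le\rho(T)$ for all $z\in K$ and $T>0$.
\end{lem}

\begin{proof}
Fix $x=(h(z),z)$ and $T$. For small $\zeta$ put $v:=(h(z+\zeta)-h(z),\zeta)$, so that $\|v\|\le\sqrt2\,\|\zeta\|$. The points $\Phi(T,x+v)$ and $\Phi(T,x)$ lie in $\Gamma$, so their difference lies in $\CC^-$ by Lemma \ref{lem:Lip}. This difference equals $Q(T,x)v+o(\|\zeta\|)$. Hence $J_T[v]\le o(\|\zeta\|^2)$, and (\ref{square}) yields
\begin{equation} \label{limsup}
\limsup_{\zeta\to0}\frac{\|h(z+\zeta)-h(z)-H_T(x)\zeta\|}{\|\zeta\|}\le\rho(T) \,.
\end{equation}
Since $K$ is open, $\zeta$ may tend to zero along any ray. Comparing (\ref{limsup}) for two times gives $\|H_T(x)-H_{T'}(x)\|\le\rho(T)+\rho(T')$. Thus $H_T$ converges uniformly on $\Gamma$ to a continuous $H_\infty$, and $\|H_\infty-H_T\|\le\rho(T)$. Letting $T\to\infty$ in (\ref{limsup}) shows that $Dh(z)=H_\infty(x)$.
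\end{proof}

\begin{lem} \label{lem:mod}
If $\rho(T)\to0$ and $F\in C^s_b(U)$ with $s>1$, then $Dh$ is uniformly continuous. If moreover $\rho(T)\le C/T$, then (\ref{logmod}) holds.
\end{lem}

\begin{proof}
The matrix $DF$ is bounded and $\gamma$-H\"older for some $\gamma\in(0,1)$, and $U$ is convex. Apply Gronwall's inequality to (\ref{Fx}) and then to its variational equation. For $x,x'\in\Gamma$ this gives
\[
\|Q(T,x)\|\le e^{c'T} \,, \qquad \|Q(T,x')-Q(T,x)\|\le Ce^{c'T}\|x'-x\|^\gamma \,.
\]
Multiplying $J_T$ by a positive number does not change $H_T$. So $H_T$ can be computed from the blocks of $Q^TJQ$, and the upper left block of this matrix is again at least $I$. It follows that $\|H_T(x')-H_T(x)\|\le Ce^{cT}\|x'-x\|^\gamma$ for some $c>0$. Let $\delta:=\|z'-z\|\le\frac12$ and choose $T=\frac{\gamma}{2c}\log(1/\delta)$. Lemma \ref{lem:C1} then gives
\[
\|Dh(z')-Dh(z)\|\le2\rho(T)+C\delta^{\gamma/2} \,,
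\]
which implies both assertions.
\end{proof}

Lemmas \ref{lem:Lip}--\ref{lem:mod} prove Theorem \ref{thm1}.

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}} \label{sec:Cr}

In Subsections \ref{dyn}--\ref{endpoint} we assume Hypothesis \ref{H5} and $F\in C^s_b(U)$, where $s>1$ and $s\ne r$. The letter $C$ and the symbol $O(\cdot)$ refer to bounds that do not depend on time or on points of $K$.

\subsection{The Dynamics of $D^kh$ along Trajectories} \label{dyn}

Write $u_k:=D^kh$ when this derivative exists. It takes values in $E_k$, where $E_0:=\RR^n$ and $E_{k+1}$ is the space of linear maps from $\RR^m$ to $E_k$. A dot over a function of $z$ denotes its derivative along $\phi_t$.

Differentiate the identity $\Phi(t,(h(z),z))=(h(\phi_tz),\phi_tz)$ with respect to $z$. We find that the pair $(u_1(\phi_tz)L,L)$, where $L=L(t,z)=D\phi_t(z)$, solves the variational equation. Since $L$ is invertible, we obtain the Riccati equation of \cite[Lemma 3.1]{Ya09}:
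\begin{equation} \label{Ric}
\dot u_1=\CR_1(z,u_1) \,, \qquad \CR_1(z,W):=D_af\,W-WD_zg-WD_ag\,W+D_zf \,.
\end{equation}
It follows from (\ref{Ric}) that if $(p,\zeta)$ solves the variational equation, then $y=p-u_1\zeta$ solves $\dot y=\CN y$. Thus $N$ is the action of the linearized flow modulo the tangent space of the graph.

Define linear operators $\CA_k(z)$ on $E_k$ by
\[
\CA_0:=\CN \,, \qquad \CA_{k+1}W:=\CA_k\circ W-W\circ\CT \,.
\]
Note that $\CA_1(z)=\partial_W\CR_1(z,u_1(z))$. The fundamental solution $Z_k(t,z)$ of $\dot W=\CA_k(\phi_tz)W$ satisfies $Z_k^{-1}W=N^{-1}W(L\,\cdot,\dots,L\,\cdot)$, so that
\begin{equation} \label{Zk}
\|Z_k^{-1}\|\le\|N^{-1}\|\,\|L\|^k \,.
\end{equation}
We shall prove inductively, for integers $k$ with $k<r$ and $k\le s$, the statement
\begin{equation}
h\in C_b^k \quad\text{and}\quad \dot u_k=\CR_k(z,u_k) \,. \tag{$P_k$}
\end{equation}
We already know $(P_1)$. Once $(P_k)$ holds and $k+1\le s$, we define
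\[
b_{k+1}(z):=(\partial_z\CR_k)(z,u_k(z)) \,, \qquad \CR_{k+1}(z,W):=\CA_{k+1}(z)W+b_{k+1}(z) \,.
\]
By induction and the chain rule, the coefficients of the polynomial $W\mapsto\CR_k(z,W)$ are polynomials in $D^jF(h(z),z)$, $1\le j\le k$, and $u_j(z)$, $1\le j\le k-1$. This justifies the definition of $b_{k+1}$, and it shows that for $k<s$ and $0\le\beta<1$,
\begin{equation} \label{coef}
h\in C_b^{k+\beta} \ \Longrightarrow\ \text{the coefficients of $\CR_k$ are bounded and } C_b^{\min\{s-k,\,1+\beta\}} .
\end{equation}

For $z,z'\in K$ we write $z_t:=\phi_tz$, $z'_t:=\phi_tz'$, and
\[
\delta:=\|z'-z\| \,, \qquad \xi(t):=z'_t-z_t \,, \qquad \Delta(t):=u_k(z'_t)-u_k(z_t) \,.
\]
Under $(P_k)$,
\begin{equation} \label{diff}
\dot\Delta=\CA_k(z_t)\Delta+\big[\CR_k(z'_t,u_k(z'_t))-\CR_k(z_t,u_k(z'_t))\big]+q \,,
\end{equation}
where $q=-\Delta\,D_ag\,\Delta$ if $k=1$ and $q=0$ if $k\ge2$. When $k<s$, (\ref{coef}) shows that the bracket is $O(\|\xi\|^{\gamma_k})$ with $\gamma_k:=\min\{1,s-k\}$.

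\subsection{The Separation Time}

For fixed $z\in K$ define
\[
\chi(t):=\|N(t,z)^{-1}\|^{-1/r} \,.
\]
This function is continuous and $\chi(0)=1$. For $0\le\sigma\le t$ the cocycle identity gives $\chi(t)/\chi(\sigma)\ge\|N(t-\sigma,z_\sigma)^{-1}\|^{-1/r}$. With $C_1:=C_0^{1/r}$, we therefore obtain from (\ref{bunch}) and (\ref{Zk})
\begin{gather}
\|L(t-\sigma,z_\sigma)\|\le C_1\,\chi(t)/\chi(\sigma) \,, \qquad \|Z_k(t,z)^{-1}\|\le C\chi(t)^{k-r} \,, \label{chi1}\\
\chi(\sigma)\le C_1e^{-\nu_0(t-\sigma)/r}\chi(t) \,. \label{chi2}
\end{gather}
The last inequality implies that for every $p>0$,
\begin{equation} \label{chi3}
\int_0^t\chi(\sigma)^p\,d\sigma\le C_p\,\chi(t)^p \,, \qquad \int_0^\infty\chi(\sigma)^{-p}\,d\sigma\le C_p \,.
\end{equation}

\begin{lem} \label{lem:start}
The function $u_1$ is $\beta_0$-H\"older for some $\beta_0\in(0,\gamma_1)$.
\end{lem}

\begin{proof}
Let $\omega$ be the modulus of continuity of $u_1$. By (\ref{chi1}) and (\ref{chi2}) there is a $t_0$ such that $\|Z_1(t_0,z)^{-1}\|\le\frac14$ for all $z$. As $\CT$ is bounded and $K$ is convex, $\|\xi\|\le B\delta$ on $[0,t_0]$ for a constant $B>1$. Variation of constants in (\ref{diff}) gives
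\[
\omega(\delta)\le\tfrac14\omega(B\delta)+C\omega(B\delta)^2+C\delta^{\gamma_1} \,.
\]
Since $\omega(0^+)=0$, there is a $\delta_0\in(0,1)$ such that $\omega(\delta)\le\frac12\omega(B\delta)+C\delta^{\gamma_1}$ for $\delta\le\delta_0$. Choose $\beta_0\in(0,\gamma_1)$ with $B^{\beta_0}\le\frac32$. The function $\bar\omega(\delta):=\delta^{-\beta_0}\omega(\delta)$ is bounded for $\delta\ge\delta_0$, and $\bar\omega(\delta)\le\frac34\bar\omega(B\delta)+C$ for $\delta\le\delta_0$. By iteration it is bounded.
\end{proof}

\begin{lem} \label{lem:sep}
There is an $\varepsilon_0\in(0,1)$ with the following property. If $0<\delta<\varepsilon_0$, and $T=T(z,\delta)$ is the first time at which $\delta\chi(T)=\varepsilon_0$, then $\|\xi(t)\|\le2C_1\delta\chi(t)$ on $[0,T]$.
\end{lem}

\begin{proof}
The time $T$ is finite by (\ref{chi2}). By Lemma \ref{lem:start}, $\CT$ is $\beta_0$-H\"older, so $\dot\xi=\CT(z_t)\xi+O(\|\xi\|^{1+\beta_0})$. Then (\ref{chi1}) gives
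\[
\|\xi(t)\|\le C_1\chi(t)\Big(\delta+C\int_0^t\frac{\|\xi(\sigma)\|^{1+\beta_0}}{\chi(\sigma)}\,d\sigma\Big) \,.
\]
Suppose the asserted bound holds on $[0,t]\subseteq[0,T]$. By (\ref{chi3}), the second term in parentheses is at most $C\delta(\delta\chi(t))^{\beta_0}\le C\varepsilon_0^{\beta_0}\delta$. For small $\varepsilon_0$ this gives $\|\xi(t)\|\le\frac32C_1\delta\chi(t)$. By continuity the bound holds on all of $[0,T]$.
\end{proof}

From now on $\varepsilon_0$ is fixed, and $T$ is the time just defined. Since the functions $u_k$ under consideration are bounded, it suffices to estimate their differences for $\delta<\varepsilon_0$.

\begin{lem} \label{lem:transport}
Let $1\le k<r$ and $\theta:=r-k$. If $\dot y=\CA_k(z_t)y+e(t)$ on $[0,T]$ and $\|y(T)\|\le C$, then
\begin{equation} \label{transport}
\|y(0)\|\le C\delta^\theta+C\int_0^T\chi^{-\theta}\|e\|\,dt \,.
\end{equation}
Suppose also that $\|e\|\le C(\delta\chi)^\gamma$ and $0<\beta\le\min\{\gamma,\theta\}$. Then $\|y(0)\|\le C\delta^\beta$, unless $\beta=\gamma=\theta$.
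\end{lem}

\begin{proof}
We have $y(0)=Z_k(T,z)^{-1}y(T)-\int_0^TZ_k(t,z)^{-1}e\,dt$ and $\chi(T)=\varepsilon_0/\delta$. So (\ref{transport}) follows from (\ref{chi1}). If $\beta<\theta$, then $\|e\|\le C(\delta\chi)^\beta$ because $\delta\chi\le1$, and the second bound in (\ref{chi3}) applies. If $\beta=\theta<\gamma$, the first bound in (\ref{chi3}) shows that the integral in (\ref{transport}) is at most $C\delta^\gamma\chi(T)^{\gamma-\theta}\le C\delta^\theta$.
\end{proof}

\subsection{The $\Lambda^r$ Smoothness of $h$} \label{endpoint}

We apply Lemma \ref{lem:transport} to first differences, to Taylor remainders, and to second differences.

\begin{lem} \label{lem:holder}
Suppose $(P_k)$ holds and $k<\min\{r,s\}$. Then $u_k$ is $\beta$-H\"older for every $\beta\in(0,1)$ with $\beta\le\min\{r,s\}-k$.
\end{lem}

\begin{proof}
We have $\beta\le\min\{\gamma_k,\theta\}$. The case $\beta=\gamma_k=\theta$ cannot occur, because $\beta<1$ and $s\ne r$. For $k\ge2$ the claim thus follows from (\ref{diff}) and Lemmas \ref{lem:sep} and \ref{lem:transport}, with $y=\Delta$.

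Let $k=1$, and suppose $u_1$ is known to be $\beta'$-H\"older. Then $q=O((\delta\chi)^{2\beta'})$, and Lemma \ref{lem:transport} applies with $\gamma=\min\{\gamma_1,2\beta'\}$. It yields every admissible exponent that is smaller than $2\beta'$. Starting from Lemma \ref{lem:start}, we reach $\beta$ in finitely many steps.
\end{proof}

Suppose now that $(P_k)$ holds and $k+1\le\min\{r,s\}$. Then $u_k$ is bounded and $\frac34$-H\"older, and the coefficients of $\CR_k$ are $C^1_b$. Replacing $u_k(z'_t)$ by $u_k(z_t)$ inside the bracket of (\ref{diff}) changes it by $O(\|\xi\|\|\Delta\|)$. Hence
\begin{equation} \label{diff2}
\dot\Delta=\CA_k(z_t)\Delta+b_{k+1}(z_t)\xi+\varrho(z_t,z'_t)+O(\|\xi\|^{3/2}) \,,
\end{equation}
where $\varrho$ is the Taylor remainder
\[
\varrho(z,z'):=\CR_k(z',u_k(z))-\CR_k(z,u_k(z))-b_{k+1}(z)(z'-z) \,.
\]

\begin{lem} \label{lem:induct}
If $(P_k)$ holds, $k+1<r$, and $k+1\le s$, then $(P_{k+1})$ holds.
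\end{lem}

\begin{proof}
The function $b_{k+1}$ is bounded and continuous. By (\ref{chi1}) and (\ref{chi2}), the integral
\[
W(z):=-\int_0^\infty Z_{k+1}(t,z)^{-1}\,b_{k+1}(z_t)\,dt
\]
converges uniformly. So $W$ is bounded and continuous, and the cocycle identity gives $\dot W=\CR_{k+1}(z,W)$. It remains to show that $Du_k=W$.

Fix $z$ and put $y(t):=\Delta(t)-W(z_t)\xi(t)$. Then $\|y(T)\|\le C$. By (\ref{diff2}) and the definition of $\CA_{k+1}$, we have $\dot y=\CA_k(z_t)y+e$ with
\[
e=\varrho(z_t,z'_t)-W(z_t)\big(\dot\xi-\CT(z_t)\xi\big)+O(\|\xi\|^{3/2}) \,.
\]
Thus $\|e\|\le C\delta\chi$ on $[0,T]$, and for each fixed $t$ we have $e(t)=o(\delta)$ as $z'\to z$. Divide (\ref{transport}) by $\delta$. Since $\theta>1$, the first term tends to zero, and the integrand is dominated by the integrable function $C\chi^{1-\theta}$. By dominated convergence, $y(0)=o(\delta)$.
\end{proof}

\begin{lem} \label{lem:zyg}
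If $(P_k)$ holds and $k+1=r<s$, then $h\in\Lambda^r$.
\end{lem}

\begin{proof}
Let $\varepsilon:=\min\{\frac12,s-r\}$. By Lemma \ref{lem:holder} and (\ref{coef}), the coefficients of $\CR_k$ and the vector field $g(h(z),z)$ are $C_b^{1+\varepsilon}$. Apply the preceding notation to the two points $z'=z\pm\zeta$, and denote the resulting functions by $\xi_\pm$ and $\Delta_\pm$. Both have the same $\delta=\|\zeta\|$ and the same $T$. On $[0,T]$, Lemma \ref{lem:sep} and (\ref{diff2}) give
\begin{align*}
\dot\xi_\pm&=\CT(z_t)\xi_\pm+O((\delta\chi)^{1+\varepsilon}) \,,\\
\dot\Delta_\pm&=\CA_k(z_t)\Delta_\pm+b_{k+1}(z_t)\xi_\pm+O((\delta\chi)^{1+\varepsilon}) \,.
\end{align*}
Since $\xi_+(0)+\xi_-(0)=0$, it follows from (\ref{chi1}) and (\ref{chi3}) that
\[
\|\xi_+(t)+\xi_-(t)\|\le C\delta^{1+\varepsilon}\chi(t)\int_0^t\chi(\sigma)^\varepsilon\,d\sigma\le C(\delta\chi(t))^{1+\varepsilon} \,.
\]
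Therefore $y:=\Delta_++\Delta_-$ satisfies $\dot y=\CA_k(z_t)y+O((\delta\chi)^{1+\varepsilon})$. Lemma \ref{lem:transport}, with $\beta=\theta=1$ and $\gamma=1+\varepsilon$, gives $\|y(0)\|\le C\delta$. This is the Zygmund estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $k$ be the largest integer with $k<r$ and $k\le s$. Lemma \ref{lem:induct} gives $(P_k)$. If $s<r$, then either $s=k$ and we are done, or Lemma \ref{lem:holder} applies with $\beta=s-k$. If $s>r$, we use Lemma \ref{lem:holder} with $\beta=r-k$ when $r$ is not an integer, and Lemma \ref{lem:zyg} when it is.
\end{proof}

\subsection{The Pointwise Criteria}

\begin{proof}[Proof of Theorem \ref{thm3}]
Lemmas \ref{lem:Lip}--\ref{lem:C1} give the first assertion. If $F\in C_b^s(U)$ with $s>1$, then $Dh$ is uniformly continuous by Lemma \ref{lem:mod}. It remains to verify (\ref{bunch}). Along a trajectory in $\Gamma$ put
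\[
v(t):=(u_1L\zeta,\,L\zeta) \,, \qquad w(t):=(N^{-T}p,\,-u_1^TN^{-T}p) \,.
\]
By (\ref{Ric}), $\dot v=DF\,v$ and $\dot w=-DF^Tw$. Since $\|u_1\|\le1$, we have $v\in\CC^-$ and $w\in\CC^+$. Hypothesis 4$^*$ thus gives $\ddt G_-[v]\le2\tau G_-[v]$ and $\ddt G_+[w]\le-2r\tau G_+[w]$. Hence
\[
\|L(t,z)\|\le Ce^{\int_0^t\tau} \,, \qquad \|N(t,z)^{-1}\|\le Ce^{-r\int_0^t\tau} \,,
\]
and Theorem \ref{thm2} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $\lambda:=\frac12(\alpha+\ell)$, $\kappa:=\frac12(\alpha-\ell)$, $b:=\|D_zf\|$, and $c:=\|D_ag\|$. By (\ref{Yd}), both $\inf\lambda$ and $\kappa_0:=\inf\kappa$ are positive. For $v=(p,\zeta)$,
\begin{equation} \label{normcone}
\langle Jv,Mv\rangle\ge\kappa\|v\|^2-(b+c)\|p\|\|\zeta\|\ge\tfrac12(\alpha-\ell-b-c)\|v\|^2 \,.
\end{equation}
So (\ref{Yb}) gives Hypothesis \ref{H2}.

Let $r=1$. Then (\ref{Yc}) says that $c\le\kappa$. If $\|p\|\le\|\zeta\|$, then
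\[
2\langle\zeta,D_ag\,p+(D_zg-\lambda)\zeta\rangle\le2\kappa\|\zeta\|(\|p\|-\|\zeta\|)\le\kappa_0(\|p\|^2-\|\zeta\|^2) \,.
\]
If $\|p\|\ge\|\zeta\|$, then
\[
2\langle p,(D_af^T-\lambda)p+D_ag^T\zeta\rangle\ge2\kappa\|p\|(\|p\|-\|\zeta\|)\ge\kappa_0(\|p\|^2-\|\zeta\|^2) \,.
\]
These are the two parts of Hypothesis \ref{H4}, with $G_-=\kappa_0^{-1}\diag(0,I)$ and $G_+=\kappa_0^{-1}\diag(I,0)$.

Let $r>1$, and put $\tau:=(\alpha-c)/r$. By (\ref{Yc}), $\tau\ge\ell+c$ and $\tau\ge(\alpha+\ell)/(r+1)$. Hence Hypothesis 4$^*$ holds with $G_-=\diag(0,I)$ and $G_+=\diag(I,0)$.
\end{proof}

\section{Proof of Theorem \ref{thm4}} \label{sec:sharp}

In each example $U$ is a strip to which Lemma \ref{lem:Wa} applies, and $\Gamma$ is the set provided by that lemma. Hypothesis \ref{H2} follows from (\ref{normcone}). So $\Gamma$ is the graph of a $1$-Lipschitz function $h$, and it contains every positively invariant subset of $U$.

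\subsection{The Critically Damped Pendulum} \label{sharp1}

On $U=(-1,1)\times\RR$ consider
\[
\dot a=2a-\sin z \,, \qquad \dot z=a \,.
\]
This is (\ref{pend}) with $\beta=\epsilon/2$, written in the variables $a=-2w/\epsilon$ and $z=\theta-\pi$ and the time $-\epsilon t/2$. Conditions (\ref{Y}) hold with $\alpha=2$, $\ell=0$, and $r=1$. Thus $h$ is $C^1$, $h(0)=0$, and $hh'=2h-\sin z$. Dividing by $z$ and letting $z\to0$ gives $h'(0)=1$.

Put $y(z):=1-h(z)/z$. Then $0\le y\le\frac12$ on some interval $(0,2z_0)$, and the invariance equation becomes
\[
z(1-y)\,y'=y^2-\Big(1-\frac{\sin z}{z}\Big)<y^2 \,.
\]
At a zero of $y$ we would have $y'<0$, contradicting $y\ge0$. So $y>0$ and $(1/y)'\ge-2/z$. Integration gives
\[
\frac1{y(z)}\le\frac1{y(z_0)}+2\log\frac{z_0}{z} \qquad (0<z\le z_0) \,.
\]
By the mean value theorem, $y(z)=h'(0)-h'(z')$ for some $z'\in(0,z)$. This proves (1).

\subsection{A Family of Skew Products}

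Let $r\ge1$, and let $\psi$ be $2\pi$-periodic with $|\psi'(z)|\le r-\max\{\cos z,0\}$. On a strip $|a|<a_0$ with $a_0>\sup|\psi|$ consider
\[
\dot a=ra-\psi(z) \,, \qquad \dot z=\sin z \,.
\]
With $\alpha=r$ and $\ell=\max\{\cos z,0\}$, conditions (\ref{Ya})--(\ref{Yc}) hold, and so does (\ref{Yd}) if $r>1$. The bounded solutions are given by $h(z)=\int_0^\infty e^{-rt}\psi(\phi_tz)\,dt$. Since $\tan(\phi_tz/2)=e^t\tan(z/2)$, for $0<z<\pi$ we have
\[
h(z)=\tan^r(z/2)\int_{\tan(z/2)}^\infty\psi(2\arctan y)\,y^{-r-1}\,dy \,.
\]

First let $\psi\ge0$ be smooth, nonzero, and supported in $(\pi/2,\pi)$ modulo $2\pi$, with $|\psi'|\le1$. Then $h=0$ on $(-\pi,0]$, and $h$ is a positive multiple of $\tan^r(z/2)$ on $[0,\pi/2]$. For $r=1$ this proves (3), and for noninteger $r$ it proves (2).

For an integer $r\ge2$ take $\psi=\frac{r-1}r\sin^rz$. Since $\sin(2\arctan y)=2y/(1+y^2)$, we get $h(z)\sim\frac{r-1}rz^r\log(1/z)$. This completes (2). For noninteger $r$, the choice $\psi=\frac{r-1}r|\sin z|^r$ gives the same asymptotics with $F\in C_b^r$. So the condition $s>r$ in our theorems cannot be relaxed to $s\ge r$.

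\subsection{The Role of the Second Inequality}

Let $b(z_2):=\frac12(3-\cos z_2)$ and $c(z_2):=\frac12(3+\cos z_2)$. On $U=(-1,1)\times\RR^2$ consider
\[
\dot a=4a+a^3-b(z_2)\sin z_1 \,, \qquad \dot z_1=c(z_2)\,a+\sin z_1 \,, \qquad \dot z_2=\tfrac12\sin z_2 \,.
\]
Here $\|D_ag\|=c$, and $\|D_zf\|\le b$ because $|b'|\le b$. Also
\[
\langle\zeta,D_zg\,\zeta\rangle\le\zeta_1^2+\tfrac12|a\zeta_1\zeta_2|+\tfrac12\zeta_2^2\le(1+\tfrac18a^2)\|\zeta\|^2 \,.
\]
Since $b+c=3$, conditions (\ref{Ya}), (\ref{Yb}), and (\ref{Yd}) hold with $\alpha=4+3a^2$ and $\ell=1+\frac18a^2$.

Suppose that $h$ is $C^1$. The line $a=z_1=0$ is invariant, so $h(0,z_2)=0$. By (\ref{Ric}), the slope $V:=\partial_{z_1}h(0,z_2)\in[-1,1]$ satisfies
\[
\ddt(1-V)=(b-cV)(1-V)
\]
along this line. If $0<z_2(0)<\pi$, then $z_2(t)\to\pi$ and $b-cV\ge-\cos z_2\to1$. Since $1-V$ is bounded, it must vanish. By continuity, $V=1$ at $z_2=0$ as well.

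Now put $k(z_1):=h(z_1,0)$ and $y(z_1):=z_1-k(z_1)$. For $z_1>0$ we have $y\ge0$, and $y=o(z_1)$ as $z_1\to0^+$. The plane $z_2=0$ is invariant, so $k'\cdot(2k+\sin z_1)=4k+k^3-\sin z_1$. For small $z_1>0$ this gives
\[
y'=\frac{2\sin z_1-2k-k^3}{2k+\sin z_1}<\frac{2y}{2k+\sin z_1}\le\frac{y}{z_1} \,.
\]
Thus $y/z_1$ decreases strictly from the limit $0$, which contradicts $y\ge0$. This proves (4).

\section{Applications} \label{sec:app}

\subsection{Constant Bounds and Weakly Hyperbolic Tori} \label{ex1}

Fix constants $\alpha>\ell\ge0$ and $b,c>0$. Consider the systems that satisfy the assumptions of Lemma \ref{lem:Wa}, are $C^s_b$ on $U$ for every $s\ge1$, and obey (\ref{Ya}), $\|D_zf\|\le b$, and $\|D_ag\|\le c$ on $U$. Put
\[
\lambda_\pm:=\tfrac12\Big(\alpha+\ell\pm\sqrt{(\alpha-\ell)^2-4bc}\,\Big) \,.
\]

\begin{prop} \label{prop:const}
The set $\Gamma$ is a $C^1$ graph for every such system if and only if $\alpha-\ell\ge2\sqrt{bc}$. In the case of equality, $h$ satisfies (\ref{logmod}). In the case of strict inequality, $h\in\Lambda^r$ with $r=\lambda_+/\lambda_-$.
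\end{prop}

\begin{proof}
Let $\alpha-\ell\ge2\sqrt{bc}$. The numbers $\lambda_\pm-\ell$ are positive, with sum $\alpha-\ell$ and product $bc$. Replace $a$ by $a/\eta$, where $\eta:=(\lambda_--\ell)/c$. The bounds $b$ and $c$ become $b/\eta=\lambda_+-\ell$ and $c\eta=\lambda_--\ell$. Since $\ell+b/\eta+c\eta=\alpha$ and $\alpha-c\eta=\lambda_+=r(\ell+c\eta)$, Corollary \ref{cor} applies with $r=\lambda_+/\lambda_-$.

Let $\alpha-\ell<2\sqrt{bc}$, and take $\dot a=\alpha a-b\sin z$, $\dot z=ca+\ell\sin z$ on a strip $|a|<a_0$ with $a_0>b/\alpha$. The origin is a focus, and it belongs to the closed set $\Gamma$. If $\Gamma$ were a graph, it would be the graph of a continuous function, so it would contain other points arbitrarily close to the origin. Their forward trajectories cross the line $z=0$ at points with $a\ne0$, which is impossible.
\end{proof}

Now let $w\in\RR^n$, $\theta\in\Torus^m$, and $\epsilon>0$, and consider
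\begin{equation} \label{WH}
\dot w=-\epsilon w+\epsilon^{1+\mu}F_2(\theta) \,, \qquad \dot\theta=\Theta_0+\epsilon^\nu G_1(w) \,.
\end{equation}
We assume that $F_2$ and $G_1$ are $C^\infty$, with $\|DF_2\|\le B_1$ and $\|DG_1\|\le B_2$ for positive constants $B_1$ and $B_2$.

\begin{cor} \label{cor:WH}
If $q:=4B_1B_2\,\epsilon^{\mu+\nu-1}\le1$, then (\ref{WH}) has a $C^1$ invariant torus $w=h(\theta)$ with $\|h\|\le\epsilon^\mu\sup\|F_2\|$. It satisfies (\ref{logmod}) if $q=1$. If $q<1$, then $h\in\Lambda^r$ with
\[
r=\frac{1+\sqrt{1-q}}{1-\sqrt{1-q}} \,.
\]
\end{cor}

\begin{proof}
Reverse time and lift $\theta$ to $\RR^m$. Apply Proposition \ref{prop:const} with $\alpha=\epsilon$, $\ell=0$, $b=\epsilon^{1+\mu}B_1$, and $c=\epsilon^\nu B_2$, on any strip $\|w\|<a_0$ with $a_0>\epsilon^\mu\sup\|F_2\|$. By maximality, the graph is periodic and independent of $a_0$. It is invariant in both time directions, because the strip is positively invariant for (\ref{WH}).
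\end{proof}

When $\mu+\nu=1$, the number $q$ does not depend on $\epsilon$. System (\ref{pend}) with $\beta>\epsilon/2$ has a focus, so the threshold $q=1$ cannot be raised.

\subsection{The Spectral Gap Condition} \label{ex2}

The next result needs the freedom in the choice of $G_\pm$. Estimating the four blocks separately and using (\ref{Yb}) would require a gap twice as large.

\begin{prop}
Let $F(a,z)=(Aa,Bz)+\CF(a,z)$, where $\langle a,Aa\rangle\ge\alpha\|a\|^2$ and $\langle z,Bz\rangle\le\ell\|z\|^2$ with constants $\alpha$ and $\ell\ge0$. Suppose that $\CF$ and all its derivatives are bounded on $X$, that $\|D\CF\|\le\kappa$, and that $\alpha-\ell>2\kappa>0$. Then the points whose forward trajectories have bounded $a$-component form the graph of a function $h\in\Lambda^r$, where $r=(\alpha-\kappa)/(\ell+\kappa)$.
\end{prop}

\begin{proof}
Lemma \ref{lem:Wa} applies to every strip $\|a\|<a_0$ with $a_0>\sup\|\CF\|/\alpha$, and Hypothesis \ref{H2} holds with $\lambda=\frac12(\alpha+\ell)$. Put $\tau:=\ell+\kappa$, $\vartheta:=\kappa/(\alpha-\ell-\kappa)\in(0,1)$, and
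\[
G_-:=\diag(-\vartheta I,I) \,, \qquad G_+:=\diag(I,-\vartheta I) \,.
\]
These matrices have norm $1$ and are positive on $\CC^-\setminus\{0\}$ and $\CC^+\setminus\{0\}$, respectively. For $v=(p,\zeta)$,
\begin{align*}
\langle G_-v,(DF-\tau)v\rangle&\le-\vartheta(\alpha-\ell-\kappa)\|p\|^2-\kappa\|\zeta\|^2+\kappa\|v\|^2=0 \,,\\
\langle G_+v,(DF^T-r\tau)v\rangle&\ge\kappa\|p\|^2+\vartheta(\alpha-\ell-\kappa)\|\zeta\|^2-\kappa\|v\|^2=0 \,.
\end{align*}
So Theorem \ref{thm3} applies. By maximality, the graph is the same for all these strips.
\end{proof}

\subsection{Dissipative Twist Maps} \label{ex3}

Let $0<\lambda_0<1$ and $\omega\in\RR^m$, and let $\varphi:\RR^m\to\RR^m$ be the gradient of a $\mathbb Z^m$-periodic function. Consider the map
\[
\Psi(a,z):=\big(\lambda_0a+\varphi(z),\ z+\omega+\lambda_0a+\varphi(z)\big) \,.
\]
Write $\|\varphi\|_{C^1}:=\max\{\sup\|\varphi\|,\sup\|D\varphi\|\}$ and
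\[
\eta_r:=\big(1-\lambda_0^{1/(r+1)}\big)\big(1-\lambda_0^{r/(r+1)}\big)\le\eta_1 \,.
\]
Kong, Massetti, and Wang \cite[Theorem B]{KMW26} proved that {\it if\/ $\varphi\in C^1$ and\/ $\|\varphi\|_{C^1}\le\eta_1$, then\/ $\Psi$ has a unique continuous periodic invariant graph\/ $a=\psi(z)$, which is\/ $C^1$ and attracts bounded subsets of the cylinder uniformly; if\/ $r>1$, $\varphi\in C^r$, and\/ $\|\varphi\|_{C^1}<\eta_r$, then\/ $\psi\in C^r$.} Theorem \ref{thm2} covers the case of equality.

\begin{prop}
Let $s>r>1$. If $\varphi\in C^s_b$ and $\|\varphi\|_{C^1}\le\eta_r$, then $\psi\in\Lambda^r$.
\end{prop}

\begin{proof}
Put $\mu:=\lambda_0^{1/(r+1)}$. If $\Lip\psi_0\le\mu^{-1}-1$, then
\[
\Lip(\lambda_0\psi_0+\varphi)\le\mu^r(1-\mu)+\eta_r=1-\mu \,.
\]
So $\Psi$ maps the graph of $\psi_0$ onto a graph with Lipschitz constant at most $(1-\mu)/\mu$. The iterates of the zero section converge uniformly to $\psi$, and hence $\psi$ satisfies the same two bounds. The base map $\gamma(z):=z+\omega+\lambda_0\psi(z)+\varphi(z)$ therefore has $\|(D\gamma)^{-1}\|\le\mu^{-1}$. From $\psi(\gamma(z))=\gamma(z)-z-\omega$ we see that $D\Psi$ acts modulo the tangent space of the graph by
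\[
\lambda_0\big(I-D\psi(\gamma(z))\big)=\lambda_0D\gamma(z)^{-1} \,,
\]
and this matrix has norm at most $\mu^r$.

Choose smooth $1$-periodic functions $k_1,k_2,k_3\ge0$ of mean one, supported in the first, second, and last third of the period, respectively. Then $\Psi$ is the time-one map, starting at $\sigma=0$, of
\[
\dot a=k_1(\sigma)(\log\lambda_0)\,a+k_2(\sigma)\varphi(z) \,, \qquad \dot z=k_3(\sigma)(\omega+a) \,, \qquad \dot\sigma=1 \,.
\]
During one period, the point $(\psi(z),z)$ has base position $z+\vartheta(\omega+\lambda_0\psi(z)+\varphi(z))$, where $\vartheta=\int_0^\sigma k_3\in[0,1]$. This is a diffeomorphism in $z$. So the graph of $\psi$ sweeps out an invariant graph $a=h(z,\sigma)$, where $h$ is $C^1$ and periodic in all variables. In particular $Dh$ is bounded and uniformly continuous, and the vector field is $C_b^s$ on a strip containing the graph.

Now reverse time. The bounds above give $\|N(t,\cdot)^{-1}\|\le C\mu^{rt}$. They also show that $L(t,\cdot)$ has norm at most $C\mu^{-t}$ on vectors whose $\sigma$-component vanishes. The vector field on the base is a bounded solution of the same linear equation, and its $\sigma$-component is $-1$. Hence $\|L(t,\cdot)\|\le C\mu^{-t}$. Thus Hypothesis \ref{H5} holds, and Theorem \ref{thm2} gives $\psi=h(\cdot,0)\in\Lambda^r$.
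\end{proof}

\appendix

\section{The {\Wa} Principle on a Strip} \label{appendix}

The following standard consequence of the {\Wa} principle (see \cite{Co78}) provides Hypothesis \ref{H3} in the same way as in the examples of \cite{Ya09}.

\begin{lem} \label{lem:Wa}
Let $F$ be $C^1$ on $X$, and let $U=\{\|a\|<a_0\}\times\RR^m$. Suppose that $g$ grows at most linearly on $\overline U$ and that $\langle a,f(a,z)\rangle>0$ whenever $\|a\|=a_0$. Let $\Gamma$ be the set of points whose forward trajectories remain in $U$. Then $\Gamma$ is closed, and Hypotheses \ref{H1} and \ref{H3} hold.
\end{lem}

\begin{proof}
Hypothesis \ref{H1} holds with $d=2a_0$. A solution exists as long as it stays in $\overline U$, so $\Gamma$ is positively invariant. Every other solution starting in $\overline U$ crosses $\partial U$ transversally outward. Hence $\overline U\setminus\Gamma$ is open in $\overline U$, and the exit point depends continuously on the initial point in this set. If a disc $\{\|a\|\le a_0\}\times\{z\}$ did not meet $\Gamma$, then the $a$-component of the exit point would retract a closed ball onto its boundary. No such retraction exists.
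\end{proof}

\end{document}
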